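\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{geometry}
\title{Can one tell that space-time is a manifold?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\noindent\textbf{Proof.} }{\hfill$\blacksquare$\medskip}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\bP}{\mathbf{\Pi}^0}
\newcommand{\bS}{\mathbf{\Sigma}^0}

\begin{document}
\maketitle

\begin{abstract}
A condition on the nerves and refinement maps of a sequence of finite open covers is given that holds exactly when the space covered is a prescribed compact connected manifold $M$. In every dimension, its logical complexity is the least possible. Recognising $M$ is $\bP_3$-complete if $M$ is closed or has dimension at most two, and is $\bP_4$-complete otherwise. Thus finitary observations admit a convergent test for being a closed 4-manifold, but none for being a 4-ball.
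\end{abstract}

\section{Introduction and Physical Background}

In Sorkin's finitary approach to space-time, \cite{Sorkin}, a finite set of observations is modelled by a finite open cover, and the observer retains only its combinatorics. Porter, \cite{Porter}, asked how such an observer could notice that the underlying space was not a manifold. Using the Warsaw circle and the solenoids, he showed that arbitrarily fine nerves may look like a circle when the space is nothing of the kind. He concluded that the missing information must lie in the refinement maps, and left open how to extract it. There are two questions here:
\begin{enumerate}
\item Which sequences of nerves and refinement maps come from a given manifold?
\item Can this be \emph{tested}? That is, can one attach a number to each finite stage of observation so that these numbers tend to zero exactly when the space is that manifold?
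\end{enumerate}

We answer both. As in \cite{Porter}, the spaces observed are compact metric. Manifolds are topological. A sequence of nerves and refinement maps will be called a \emph{record}. Theorem~\ref{criterion} answers the first question. The second is a question of Borel class, since a set of records has a test precisely when it is $\bP_3$, that is $F_{\sigma\delta}$.

\begin{theorem}\label{main}
Let $M$ be a compact connected $n$-manifold, $n\geq1$. The set of records of spaces homeomorphic to $M$ is

(a) $\bP_3$-complete, if $\partial M=\emptyset$ or $n\leq2$;

(b) $\bP_4$-complete, if $\partial M\neq\emptyset$ and $n\geq3$.

\noindent In particular, $M$ has a test in case (a) and none in case (b). The same classification holds for the copies of $M$ in the hyperspace $\mathcal K(Q)$ of non-empty compact subsets of the Hilbert cube.

If $M$ is triangulable and $n\geq2$, the lower bounds hold even among records in which every nerve triangulates $M$ and every refinement map is homotopic to the identity.
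\end{theorem}

The manifold need not be named in advance.

\begin{theorem}\label{family}
For any non-empty family of closed connected $n$-manifolds, $n\geq1$, the property of being homeomorphic to one of them is $\bP_3$-complete, both for records and in $\mathcal K(Q)$.
\end{theorem}

The closest earlier results are in low dimensions. Camerlo, Darji and Marcone, \cite{CDM}, proved that the homeomorphism class of a finite graph is $\bP_3$-complete in the hyperspace, which covers $n=1$. For spaces presented as completions of countable metric spaces, Harrison-Trainor and Melnikov, \cite{HM}, gave an arithmetical upper bound for closed surfaces, and Harrison-Trainor and Haydar, \cite{HH}, found the exact complexity of the arc and the circle. A note in \cite{HH} reports that Gamard, Hoyrup and Terrassin have since computed the complexity of $S^2$ in the hyperspace. We have not seen that work and claim no priority in dimension two. We know of no earlier determination in any dimension $n\geq3$. (Bergfalk and Smythe, \cite{BS}, treat the different problem of classifying spaces already given as manifolds.)

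The usual characterisations of high-dimensional manifolds start from the assumption that the space is an absolute neighbourhood retract (ANR). They do not give (a), since Dobrowolski and Rubin, \cite{DR}, showed that being an ANR is $\bP_4$ and not $\bS_4$, already in $\mathbb R^3$. We use instead approximate sections, whose existence is a \emph{closed} condition on a record. Their power comes from the controlled topology of Chapman and Ferry, \cite{CF,Ferry}.

\section{Finitary records of a space}

Let $X$ be a non-empty compact metric space. Take finite covers $\mathcal F_0,\mathcal F_1,\ldots$ by non-empty open sets, with mesh tending to zero, and refinement maps $\varphi_i:\mathcal F_{i+1}\to\mathcal F_i$ such that $\overline V\subseteq\varphi_i(V)$. Let $N_i$ be the nerve of $\mathcal F_i$, with its vertices numbered. The sequence of abstract complexes and simplicial maps
$$N_0\longleftarrow N_1\longleftarrow N_2\longleftarrow\cdots$$
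is a \emph{record} of $X$.

We write $U_v$ for the open set belonging to a vertex $v$, and $st(v)$ for its open star in $|N_i|$. The images of $v$ under composites of refinement maps, including $v$ itself, are its \emph{ancestors}. Vertices are \emph{adjacent} if they are equal or span an edge.

A record determines its space. A \emph{thread} is a sequence of vertices $c=(v_i)$ with $\varphi_i(v_{i+1})=v_i$, and the threads form a compact space $C$. The intersection $\bigcap U_{v_i}$ is a single point $\xi(c)$. The map $\xi:C\to X$ is continuous, and is onto by K\"onig's lemma. Two threads have the same image exactly when they are adjacent at every level.

Give the set $\mathcal R$ of all records the topology in which a basic open set is specified by finitely many levels. Recall that $\bP_1$ means closed, that $\bS_{k+1}$ sets are countable unions of $\bP_k$ sets, and that $\bP_{k+1}$ sets are their complements. A $\bP_k$ set is \emph{$\bP_k$-complete} if every $\bP_k$ subset of the Cantor set is a continuous preimage of it. It is then not $\bS_k$, and so not $\bP_{k-1}$.

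A \emph{test} for $A\subseteq\mathcal R$ is a sequence of real functions $\Delta_j$, with $\Delta_j$ depending only on the levels up to $j$, such that $\Delta_j\to0$ exactly on $A$. No computability is required. The next fact is familiar from Kelly's theory of gradual verification, \cite{Kelly}.

\begin{proposition}\label{test}
A set of records has a test if and only if it is $\bP_3$.
\end{proposition}
\begin{proof}
The condition $\Delta_j\to0$ is $\bP_3$. Conversely, let $A=\bigcap_a\bigcup_b A_{a,b}$ with each $A_{a,b}$ closed. Let $b(a,j)$ be the least $b$ such that either $b=j$ or some member of $A_{a,b}$ agrees with the given record up to level $j$. This is non-decreasing in $j$, and is eventually constant exactly on $\bigcup_bA_{a,b}$. Take $\Delta_j=\sum\{2^{-a}: b(a,j)\neq b(a,j-1)\}$.
\end{proof}

\begin{proposition}\label{lift}
If $x\mapsto X_x$ is a continuous map from the Cantor set to $\mathcal K(Q)$, then a record of $X_x$ can be chosen continuously in $x$.
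\end{proposition}
\begin{proof}
We choose the covers, as traces of families of open subsets of $Q$, by induction on the level, each family being constant on the pieces of a clopen partition.

Given $x$, cover $X_x$ by finitely many open sets of diameter less than $2^{-i}$, each meeting $X_x$ and each with closure in a chosen member of the preceding family. Shrink them to open sets whose closures lie in the originals, still covering $X_x$ and retaining a point of $X_x$ from each intersection that had one. For every subfamily, either its intersection meets $X_x$ or the intersection of its closures misses $X_x$. These conditions, and that of covering, are open in $x$. So the same family works, with the same nerve, on a clopen neighbourhood of $x$. Compactness gives the next partition.
\end{proof}

Lower bounds therefore pass from $\mathcal K(Q)$ to $\mathcal R$. Upper bounds pass the other way. For this, apply Proposition~\ref{lift} to a continuous surjection of the Cantor set onto $\mathcal K(Q)$, and use Saint Raymond's theorem, \cite{SR}: a set whose preimage under a continuous surjection of compact metric spaces is $\bP_k$ is itself $\bP_k$.

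\section{Sketches}

Fix a compact connected $n$-manifold $M$, $n\geq1$, with a metric $d$ and a countable dense subset $D$.

A \emph{sketch} at level $i$ is a function $f$ from the vertices of $N_i$ to $D$. It guesses where in $M$ each observation is located. At a vertex of a later level, $f$ is given the value it has at the ancestor in $N_i$. We say that $f$ is \emph{within $\varepsilon$} of a map $h:X\to M$ if $d(f(v),h(x))<\varepsilon$ whenever $x\in U_v$.

A \emph{$\delta$-section} of $f$ at level $j\geq i$ is a continuous map $s:M\to|N_j|$ that meets every vertex star and satisfies
$$s(m)\in st(v)\quad\Longrightarrow\quad d(f(v),m)<\delta.$$
The sketch is \emph{$\delta$-good} if its values at adjacent vertices are less than $\delta$ apart and it has a $\delta$-section at every level $j\geq i$. No compatibility between these sections is asked for. There are only countably many possible sketches, and for each of them being $\delta$-good is a closed condition on the record.

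\medskip

\textbf{Example 1.}

Take $M=S^1$ and $\delta$ small. Consider a record of the dyadic solenoid in which the nerves are circles and the refinement maps have degree two. It has no $\delta$-good sketch, since a section at level $i+1$ would factor a map of degree one through a map of degree two.

The Warsaw circle does have good sketches. Take one near the map onto $S^1$ that collapses the limiting segment. A section follows the curve away from that segment and, near it, runs through all the remaining vertices. So good sketches alone do not recognise the circle.

\begin{proposition}\label{canonical}
A sketch within $\delta/2$ of a homeomorphism $h:X\to M$ is $\delta$-good. Its sections can be chosen so that $s(m)\in st(v)$ exactly when $h^{-1}(m)\in U_v$.
\end{proposition}
\begin{proof}
Adjacent values are within $\delta/2$ of a common point. A partition of unity whose $v$th function is positive exactly on $U_v$ gives a map $\kappa_j:X\to|N_j|$. Take $s=\kappa_jh^{-1}$.
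\end{proof}

Such sketches exist at all sufficiently high levels.

From now on, in a proof involving $\delta$, a quantity is \emph{small} if it is bounded by a function of $\delta$ that depends only on $M$ and tends to zero with $\delta$. Maps are \emph{close} if their distance is small. Since $M$ is a Euclidean neighbourhood retract, close maps into $M$ are joined by a homotopy with small tracks.

\begin{proposition}\label{realise}
For each $\varepsilon>0$ there is $\delta>0$ with the following property. Let $f$ be a $\delta$-good sketch on a record of a compact connected $n$-manifold $X$. Then there are a map $F:X\to M$, with $f$ within $\varepsilon$ of $F$, and a surjection $S:M\to X$ with $d(FS,\id)<\varepsilon$.

Suppose also that sections $s_j$ can be chosen so that the sets $U_v$ for which $st(v)$ meets $s_j(\partial M)$ approach $\partial X$ uniformly as $j\to\infty$. Then one can arrange that $S(\partial M)\subseteq\partial X$.
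\end{proposition}
\begin{proof}
Embed $M$ and $X$ in Euclidean spaces as neighbourhood retracts. Extend $f$ linearly over $|N_i|$, retract to $M$, and precompose with $\kappa_i$. This gives $F$, and $f$ is within a small distance of it.

Likewise, choosing a point in each $U_v$ and extending linearly gives, for large $j$, a map $b_j:|N_j|\to X$ with $\operatorname{diam}(U_v\cup b_j(st(v)))\leq\gamma_j$ for all $v$, where $\gamma_j\to0$. Put $S_j=b_js_j$. Its image is $\gamma_j$-dense. By uniform continuity of $F$, the map $FS_j$ is close to the identity for large $j$.

To make $S_j$ onto, cover $X$ by finitely many Peano continua that each meet its image, with diameters tending to zero as $j\to\infty$. On disjoint tiny balls in the interior of $M$, first make $S_j$ constant, and then let it run radially along paths filling these continua. This changes $S_j$ by an amount tending to zero. Under the extra hypothesis, follow it by a surjection $X\to X$ that squeezes a thin collar into $\partial X$. That change also tends to zero, so a large $j$ gives the result.
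\end{proof}

\section{Approximate sections of manifolds}

When a map $F:Y\to M$ is given, subsets of $Y$ will be measured by their images under $F$. The map is a \emph{$\delta$-equivalence} if it has a homotopy inverse for which both homotopies have tracks of diameter less than $\delta$. We use two published results.

\medskip

\emph{The $\alpha$-approximation theorem.} If $M$ is closed, then for each $\varepsilon>0$ there is $\delta>0$ such that every $\delta$-equivalence from a closed $n$-manifold to $M$ is $\varepsilon$-close to a homeomorphism. This is due to Chapman and Ferry, \cite{CF}, for $n\geq5$. For $n=4$ see Ferry and Weinberger, \cite{FW}, and for $n=2,3$ see Jakobsche, \cite{J2,J3}, together with Perelman's proof of the Poincar\'e conjecture, \cite{MT}. For $n\leq1$ it is elementary.

\emph{The Edwards--Kirby theorem}, \cite{EK}. Let $O$ be an open neighbourhood of a compact set $K$ in a closed manifold. Any embedding of $O$ sufficiently near the inclusion agrees on $K$ with a homeomorphism of the manifold that is as near the identity as we please.

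\medskip

The next proposition is essentially Ferry's theorem on small dominations, \cite{Ferry}. We include its reduction to $\alpha$-approximation to make clear that this step needs no restriction on dimension.

\begin{proposition}\label{closed}
Let $M$ be closed. For each $\varepsilon>0$ there is $\delta>0$ such that, if $Y$ is a closed connected $n$-manifold and $F:Y\to M$, $S:M\to Y$ satisfy $d(FS,\id)<\delta$, then $F$ is $\varepsilon$-close to a homeomorphism.
\end{proposition}
\begin{proof}
There is a homotopy $FS\simeq\id$ with tracks of diameter less than some small $\delta'$. Hence $S$ has degree one mod 2, and is onto. Given a small subset of $M$ and a point $c$ in it, choose small open $n$-cells $B_0\subset B_1\subset\cdots\subset B_L$, with $B_0$ containing the subset and each cell containing the $\delta'$-neighbourhood of the one before. The number $L$ will depend only on $n$. Let $Y_i$ be the component of $F^{-1}(B_i)$ containing $S(B_{i-1})$. For $i\geq2$,
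$$F^{-1}(B_0)\subseteq S(B_1)\subseteq Y_i\subseteq Y_{i+1},\qquad V_i:=S^{-1}(Y_i)\subseteq B_{i+1}.$$
The map $S:V_i\to Y_i$ is proper, of degree one mod 2.

Consider a regular covering of a connected open set containing $S(B_{i+1})$. The components of the preimage of $Y_i$ all have the same number $k$ of sheets. The map $S|B_{i+1}$ lifts, and the lift maps clopen pieces of $V_i$ properly to these components. If $k$ were infinite, none of these maps would be onto, as $S$ has compact fibres, and the degree of $S|V_i$ would be zero. So $k$ is finite, and that degree is a multiple of $k$. This holds mod 2, and integrally if $Y_i$ is orientable.

For the orientation covering of $Y$ it follows that $k=1$, so $Y_i$ is orientable. The local degree of $FS$ over $c$ is one, and is the product of the degrees of $V_i\to Y_i$ and $Y_i\to B_i$. Hence $S|V_i$ has integral degree $\pm1$. The universal covering of $Y_{i+2}$ now shows that $Y_i\to Y_{i+2}$ is trivial on $\pi_1$. By Poincar\'e duality $H_*(V_i)\to H_*(Y_i)$ is onto. Since $V_i\to Y_{i+2}$ factors through $B_{i+1}$, the inclusion $Y_i\to Y_{i+2}$ is also zero on reduced homology.

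The usual iterated Hurewicz argument shows that $Y_i\to Y_{i+l_k}$ factors, up to homotopy, through a $k$-connected complex, where $l_1=2$ and $l_{k+1}=2l_k+2$. For $k=1$, attach 2-cells. For the inductive step, take
$$Y_i\to P\to Y_{i+l_k}\to Y_{i+l_k+2}\to P'\to Y_{i+2l_k+2}$$
with $P,P'$ both $k$-connected. The map $P\to P'$ is zero on $H_{k+1}=\pi_{k+1}$, so it extends over cells attached to kill $\pi_{k+1}(P)$. Taking $L$ large enough, we conclude that every small sphere in $Y$ of dimension at most $n$ bounds a small ball.

Since $Y$ is an $n$-dimensional compact ANR, there are a finite $n$-complex $K$ and maps $a:Y\to K$, $b:K\to Y$ with $ba\simeq\id$ by an arbitrarily short homotopy. The maps $Fb$ and $FSFb$ are $\delta$-close. Filling spheres, skeleton by skeleton over a fine subdivision of $K$, gives a homotopy $b\simeq SFb$ with small tracks. Thus $\id\simeq ba\simeq SFba\simeq SF$ with small tracks, and $\alpha$-approximation applies.
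\end{proof}

Suppose, for the rest of this section, that $\partial M\neq\emptyset$.

\begin{proposition}\label{degree}
For each $\varepsilon>0$ there is $\delta>0$ with the following property. Let $Y$ be a compact $n$-manifold, and let $F:Y\to M$ and a surjection $S:M\to Y$ satisfy $d(FS,\id)<\delta$. If $d(c,\partial M)\geq\varepsilon$, then $c\notin F(\partial Y)$ and $F$ has degree one mod 2 over $c$.
\end{proposition}
\begin{proof}
For small $\delta$ there are cells $c\in B_0\subset B_1\subset B_2\subset B_3$ as above, lying in the interior of $M$. Again $F^{-1}(c)\subseteq Y_2$. The composite of the proper maps $V_2\to Y_2\to B_2$ has degree one mod 2. So $H^n_c(B_2;\mathbb Z/2)\to H^n_c(Y_2;\mathbb Z/2)$ is non-zero. A connected $n$-manifold with non-empty boundary has $H^n_c=0$. Hence $Y_2$ misses $\partial Y$, and both assertions follow.
\end{proof}

\begin{proposition}\label{bounded}
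For each $\varepsilon>0$ there is $\delta>0$ with the following property. Let $Y\cong M$, and let $F:Y\to M$ and a surjection $S:M\to Y$ satisfy $d(FS,\id)<\delta$. If either $S(\partial M)\subseteq\partial Y$ or $n\leq2$, then $F$ is $\varepsilon$-close to a homeomorphism.
\end{proposition}
\begin{proof}
By Proposition~\ref{degree}, after squeezing a small collar of $M$, we may assume that $F$ is a map of pairs $(Y,\partial Y)\to(M,\partial M)$ of degree one mod 2.

\emph{The case $S(\partial M)\subseteq\partial Y$.} We will not use the surjectivity of $S$ again in this case. The map $S$ is injective, hence bijective, on boundary components. Proposition~\ref{closed}, applied to each component, gives a small homotopy $F_t:\partial Y\to\partial M$ from $F|\partial Y$ to a homeomorphism $g$.

Form $Y^+$ and $M^+$ by attaching external collars $\partial Y\times[0,2]$ and $\partial M\times[0,2]$. Extend the maps by
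$$F^+(y,t)=(F_{\min(t,1)}(y),t),\qquad S^+(m,t)=(S(m),t).$$
Then $F^+S^+$ is close to the identity. Double both manifolds and both maps. By Proposition~\ref{closed}, the double of $F^+$ is close to a homeomorphism $h$.

On the fixed bicollar $\partial M\times(1,3)$ in the double, $h\circ(g^{-1}\times\id)$ is an embedding close to the inclusion. By Edwards--Kirby, we can correct $h$ by a small homeomorphism so that it equals $g$ on $\partial Y\times\{2\}$. It then takes $Y^+$ onto one half of the double, and by closeness that half is $M^+$.

The collapses $c_Y:Y^+\to Y$ and $c_M:M^+\to M$ are uniform limits of homeomorphisms, and $c_MF^+$ is close to $Fc_Y$. If $a$ and $b$ are homeomorphisms sufficiently near $c_Y$ and $c_M$ respectively, then $bha^{-1}$ is close to $F$.

\medskip

For $n\leq2$ it now suffices to replace $S$ by a map of pairs $S'$ with $FS'$ close to the identity.

\emph{The case $n=1$.} Choose a subarc $J$ of $M$ whose ends are sent by $S$ to the two ends of $Y$. Then $FS(J)=F(Y)=M$, so $J$ is $\delta$-dense. Precompose $S$ with the retraction onto $J$.

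\emph{The case $n=2$.} Use coefficients mod 2. Having degree one, $F$ maps $\partial Y$ onto $\partial M$, and is onto on both absolute and relative $H_1$. As $Y\cong M$, it is an isomorphism on both. Points of $Y$ with close images are joined by a small path, namely the image under $S$ of a small path in $M$.

If a small arc or circle separates $Y$, then one side is small. To see this, choose a small disc or half-disc $B\subset M$, with connected complement, that contains the preimage of the curve under $S$. The set $S(M\setminus B)$ lies on one side, so the other side lies in $S(B)$.

Two points of $\partial Y$ with close images are joined by a small properly embedded arc. This arc is zero in $H_1(Y,\partial Y)$, so it separates, and its small side contains an arc of $\partial Y$ joining the two points. Subdividing $\partial M$ finely, lifting the vertices to $\partial Y$ and joining the lifts, we obtain $s':\partial M\to\partial Y$ with $Fs'$ close to the inclusion.

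A small circle in the interior of $Y$ is zero in $H_1(Y)$, so it bounds a subsurface $E$ missing $\partial Y$. The other side contains $\partial Y$ and is not small, so $E$ is small. Therefore $H_1(E)\to H_1(Y)$ vanishes. The intersection form of $E$ is then zero, and $E$ is a disc.

Any small loop can be pushed into a small compact connected subsurface $P$ of the interior. The boundary circles of $P$ bound small discs. One of these contains $P$, for otherwise $P$ and the discs would form a closed surface inside $Y$. So small loops contract in small sets. Consequently $S|\partial M$ and $s'$ are joined by a homotopy with small tracks. Inserting it in a thin collar gives $S'$.
\end{proof}

\section{Refinements: what can be tested?}

In case (a) of Theorem~\ref{main}, \emph{$\delta$-admissible} will simply mean $\delta$-good. In case (b) the observer must also locate the boundary, which is done as follows.

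By Propositions~\ref{realise} and \ref{degree}, there are numbers $\eta_t>0$, $t\in\mathbb N$, such that when $X\cong M$ every $\eta_t$-good sketch $g$ has $d(g(v),\partial M)\leq2^{-t}$ whenever $U_v$ meets $\partial X$. Call a vertex $v$ of $N_j$ \emph{inner} if, for some $t$, there is an $\eta_t$-good sketch $g$ at a level $i\geq j$ such that $d(g(v'),\partial M)>2^{-t}$ for every vertex $v'$ of $N_i$ whose ancestor in $N_j$ is adjacent to $v$. This is a $\bS_2$ condition on the record. When $X\cong M$ it has two properties:
\begin{itemize}
\item If $U_v$ meets $\partial X$, then $v$ is not inner. Indeed, a thread representing a point of $U_v\cap\partial X$ supplies a vertex $v'$ that violates the definition.
\item If $v$ is not inner, then $\overline{U_{v'}}$ meets $\partial X$ for some $v'$ adjacent to $v$. Otherwise a sketch sufficiently near a homeomorphism would show $v$ to be inner, by Proposition~\ref{canonical}.
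\end{itemize}

In case (b), a $\delta$-good sketch is \emph{$\delta$-admissible} if at every level it has a $\delta$-section that sends $\partial M$ outside the stars of all inner vertices. Given the levels up to $j$, the requirement at level $j$ is a finite disjunction of statements that certain vertices are not inner. Admissibility is therefore $\bP_2$ in case (b), and closed in case (a).

Put $\varepsilon_t=2^{-t}$. Propositions~\ref{canonical}, \ref{realise}, \ref{closed} and \ref{bounded}, with the two properties above, give the following.
\begin{enumerate}
\item[(A)] A sketch within $\delta/2$ of a homeomorphism $X\to M$ is $\delta$-admissible.
\item[(B)] There are numbers $0<\delta_t\leq\varepsilon_t$, depending only on $M$, such that if $X\cong M$, then every $\delta_t$-admissible sketch is within $\varepsilon_t$ of a homeomorphism. If $M$ is closed, it suffices that $X$ be a closed connected $n$-manifold.
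\end{enumerate}

We can now answer the first question. The successive approximation in the proof is in the tradition of Brown's theorem on inverse limits, \cite{Brown}. The count of quantifiers parallels Montalb\'an's analysis of Scott sentences through definable orbits, \cite{Mon}.

\begin{theorem}\label{criterion}
A compact metric space $X$ is homeomorphic to $M$ if and only if some, equivalently every, record of $X$ satisfies these two conditions.

(i) There is a $\delta_0$-admissible sketch.

(ii) For all $t$ and $k$, and every $\delta_t$-admissible sketch $f$, there are $t'>t$ and a $\delta_{t'}$-admissible sketch $f'$, at a level beyond both $k$ and that of $f$, such that on the vertices of that level
\begin{itemize}
\item $d(f(v),f'(v))\leq2\varepsilon_t$;
\item if $d(f'(v),f'(v'))\leq8\varepsilon_{t'}$, then $v$ and $v'$ have adjacent ancestors in $N_k$.
\end{itemize}
\end{theorem}
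\begin{proof}
Suppose that $X\cong M$. Then (i) follows from (A). Given $f$ as in (ii), use (B) to choose a homeomorphism $h$ with $f$ within $\varepsilon_t$ of $h$. Choose $t'>t$ so large that members of $\mathcal F_{k+1}$ with disjoint closures have images under $h$ more than $9\varepsilon_{t'}$ apart. Take $f'$ at a high level and within $\delta_{t'}/2$ of $h$. It is admissible by (A), and the first requirement holds. If $d(f'(v),f'(v'))\leq8\varepsilon_{t'}$, then the closures of the ancestors at level $k+1$ meet. Hence the ancestors at level $k$ meet.

Conversely, start with (i) and apply (ii) for $k=1,2,\ldots$. This gives $t_0<t_1<\cdots$ and $\delta_{t_k}$-admissible sketches $f_k$. Regard them as locally constant functions on the space $C$ of threads. They converge uniformly to a continuous $g:C\to M$, with $d(g,f_k)\leq4\varepsilon_{t_k}$.

Threads representing the same point are adjacent at every level, so their values under $f_k$ differ by less than $\delta_{t_k}$. Thus $g=h\xi$ for a continuous $h:X\to M$. If $g(c)=g(c')$, then $d(f_k(c),f_k(c'))\leq8\varepsilon_{t_k}$ for every $k$. So $c$ and $c'$ are adjacent at every level, and $h$ is injective.

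Finally, the existence of a section shows that the values of $f_k$ are $\delta_{t_k}$-dense. Every vertex is adjacent to one on a thread, so $f_k(C)$ is $2\delta_{t_k}$-dense. Hence $h$ is onto, and is a homeomorphism.
\end{proof}

\textbf{The upper bounds.}

All quantifiers in Theorem~\ref{criterion} range over countable sets, and the two requirements listed in (ii) depend on finitely many levels. In case (a), condition (i) is $\bS_2$, and (ii) is a countable intersection of implications from a closed condition to a $\bS_2$ condition. Their conjunction is $\bP_3$. In case (b), admissibility is $\bP_2$, and the same count gives $\bP_4$.

For Theorem~\ref{family}, recall that there are only countably many closed manifolds up to homeomorphism, \cite{CK}. A closed connected $n$-manifold $X$ satisfies (ii) for \emph{every} closed connected $n$-manifold $M$: by (B), either $X\cong M$ or the condition is vacuous. Thus $X$ belongs to the family exactly when (i) holds for some member and (ii) holds for all members. This is again $\bP_3$.

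\medskip

\textbf{Remarks.}

If $X$ is known to be a closed connected $n$-manifold, then (i) alone identifies it. List all pairs $(M,f)$, and at each stage name the $M$ in the first pair for which the $\delta_0$-admissibility of $f$ has not yet been refuted. By (B), these guesses are eventually constant and correct.

The upper bounds also apply, one level higher, to the presentations used in \cite{HM,HH}. Given a metric $\rho$ on $\mathbb N$, take the closure in $Q$ of the points $(\min(1,\rho(a,b)))_{b\in\mathbb N}$, $a\in\mathbb N$. This is a pointwise limit of continuous functions of $\rho$, and is a copy of the completion whenever that is compact. Since compactness is $\bP_3$, the presentations of any closed connected manifold form a (boldface) $\bP_4$ set.

\section{Refinements: what cannot be tested?}

It remains to prove the lower bounds. For $n=1$ they follow from \cite{CDM} and Proposition~\ref{lift}, so let $n\geq2$. We use the following standard complete sets of binary arrays (cf. Kechris, \cite{Kechris}, \S23.A):
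\begin{align*}
P_3&=\{x:\text{for each $k$, } x(k,m)=1\text{ for only finitely many }m\},\\
P_4&=\{x:\text{for each $k$ and all but finitely many $m$,}\\
&\hspace{3.5cm}x(k,m,l)=1\text{ for infinitely many }l\}.
\end{align*}
They are $\bP_3$-complete and $\bP_4$-complete respectively.

Both examples will be inverse limits
$$X_x=\lim\{M\stackrel{g_0}{\longleftarrow}M\stackrel{g_1}{\longleftarrow}M\longleftarrow\cdots\}\subseteq M^{\mathbb N},$$
with projections $\pr_i$. Each $g_i$ is onto and depends on finitely many entries of $x$. The projection of $X_x$ to the first $i+1$ coordinates is therefore locally constant in $x$, and $x\mapsto X_x$ is continuous.

We will fix disjoint closed boxes $T_j$ in a chart of $M$. Each $g_i$ is either the identity, or maps one box onto itself and fixes its frontier in $M$ and its complement. No box is used more than twice. Every point of $X_x$ is then an eventually constant sequence, and equals $(G_i(u))_i$ for a unique $u\in M$, where $G_i=g_ig_{i+1}\cdots$. This correspondence identifies each $T_j$ homeomorphically with $\pr_0^{-1}(T_j)$. It also gives:
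\begin{enumerate}
\item[($*$)] If, for each $i$, the displacement of $G_i$ on $T_j$ tends to zero as $j\to\infty$, then $X_x\cong M$.
\end{enumerate}
Indeed each $G_i$ is then a uniform limit of continuous maps, so $u\mapsto(G_i(u))_i$ is a continuous bijection.

\medskip

\textbf{Example 2: folds.}

This is a variation on the Warsaw circle. In an interior chart take $T_{k,m}=[0,2^{-k}]\times B_{k,m}$, where the $B_{k,m}$ are disjoint cubes in $[0,1]^{n-1}$. Rescale the first coordinate to $t\in[0,1]$. Let $\zeta$ be the piecewise linear function with values $0,1,0,1$ at $0,\frac13,\frac23,1$. Let $\lambda:B_{k,m}\to[0,1]$ be continuous, zero on the boundary and one at the centre. Enumerate the pairs $(k,m)$, and at the step belonging to $(k,m)$ use the fold
$$(t,y)\mapsto\big((1-\lambda(y))t+\lambda(y)\zeta(t),\,y\big)$$
if $x(k,m)=1$, and the identity otherwise.

If $x\in P_3$, the folded boxes have diameters tending to zero, so $X_x\cong M$ by ($*$).

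Otherwise, fix $k$ with infinitely many folded boxes, and let $O=\pr_0^{-1}\{t>\frac23\}$ in the rescaled chart. On the boundary of $[0,\frac23]\times B_{k,m}$, the first coordinate of the fold is at most $\frac23$. So each folded box contributes a clopen subset
$$O\cap\big([0,\tfrac23]\times B_{k,m}\big)$$
of $O$. These sets are disjoint, and each contains a point projecting to $t=1$. Those points accumulate in $O$, so $X_x$ is not locally connected.

This proves $\bP_3$-hardness in Theorem~\ref{main}(a) and in Theorem~\ref{family}.

\medskip

\textbf{Example 3: tunnels.}

A manifold with boundary, of dimension $n\geq3$, has room for a defect that a later refinement can undo. When $n=3$, think of a long thin tunnel just below the surface, which can afterwards be slit open along its length. Failure of local contractibility as a source of $\bP_4$-hardness goes back to \cite{DR}; here we also need the successful outcome to be $M$ itself.

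Let $H$ be the closed upper half-plane, with coordinates $z=(a,b)$. The model box is
$$T=W\times R\subset\mathbb R^{n-2}\times H,\qquad W=[-4,4]^{n-2},\quad R=[-2,2]\times[0,2].$$
The frontier of $R$ in $H$ consists of its top and its two vertical sides.

Zipping together the points $(\pm a,0)$, $0<a\leq1$, of a half-disc of radius 2 produces another disc. So there is a continuous surjection $q:H\to H$ that makes exactly these identifications and is the identity for $|z|\geq2$. Put $q_r(z)=rq(z/r)$ and $q_0=\id$, and define
$$Z(w,z)=\big(w,\,q_{\max(0,1-|w|)}(z)\big).$$
Choose an isotopy $\tau_t$ of $W$, fixed on $\partial W$, with $\tau_0=\id$ and $\tau_t(w)=w+2te_1$ for $|w|\leq1$, $0\leq t\leq1$. Choose a continuous $\lambda:R\to[0,1]$, zero on the frontier, with $\lambda(a,0)=|a|$ for $|a|\leq1$. Set
$$\sigma(w,z)=(\tau_{\lambda(z)}(w),z),\qquad \nu=Z\sigma^{-1}.$$
The surjection $\nu:T\to T$ fixes the frontier and identifies exactly the pairs
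\begin{equation}\label{pairs}
(w,\pm a,0)\quad\text{with}\quad 0<a\leq1,\quad |w-2ae_1|\leq1-a.
\end{equation}
Both points of a pair have the same $w$, so $w=\omega\circ\nu$ for a continuous $\omega:T\to W$. Define
$$\mu(u)=(\omega(u),z(u)).$$
This map also fixes the frontier. It is onto, since on each slice $W\times\{z\}$ it is a self-map fixing the boundary. The essential point is that \emph{$\mu\nu$ preserves $w$}.

In a boundary chart of $M$ take rescaled copies $T_{k,m,r}=W_k\times R_{k,m,r}$ of the model, for $k,m,r\geq0$. Here the cubes $W_k$ shrink to a point, and the rectangles are disjoint, similar to $R$, and stand on $\partial H$ in a bounded region. Their diameters therefore tend to zero.

Run through a list in which every box occurs infinitely often. At step $i$, count the ones among $x(k,m,0),\ldots,x(k,m,i)$ for the box $T_{k,m,r}$ then listed. Use $\mu$ on it if the count is at least $r$ and $\mu$ has not yet been used there. Use $\nu$ if $\mu$ has already been used, $\nu$ has not, and the count is at least $r+1$. Otherwise use the identity.

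Call a box \emph{unrepaired} if it receives $\mu$ but never $\nu$. A pair $(k,m)$ has exactly one unrepaired box if $x(k,m,\cdot)$ contains finitely many ones, and none otherwise.

Suppose that $x\in P_4$. There are finitely many unrepaired boxes for each $k$, so their diameters tend to zero. For fixed $i$, on all but finitely many of the other boxes, $G_i$ is the identity or $\mu\nu$. It then moves points by at most the diameter of the rectangle. By ($*$), $X_x\cong M$.

Suppose instead that some $k$ has infinitely many unrepaired boxes $T_j=W_k\times R_j$. Using the model coordinate $w$ on $W_k$, put
$$O=\pr_0^{-1}\{(w,z): w\in\operatorname{int}W,\ w_1>\tfrac32\}.$$
On $T_j\cong\pr_0^{-1}(T_j)$ the projection $\pr_0$ is $\mu$. By (\ref{pairs}),
$$\gamma_j(a)=\nu(2e_1,a,0),\qquad -1\leq a\leq1,$$
is a loop in $O$.

This loop is essential in $O$. Every pair in (\ref{pairs}) has $w_1\leq1+a$, so those with $w_1>\frac32$ have $a>\frac12$. Choose a continuous $\chi:R\to\mathbb R$, zero on the frontier, with $\chi(a,0)=1$ for $\frac12\leq a\leq1$ and $\chi(a,0)=0$ for $a\leq0$. The formula
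$$\theta(\nu(w,z))=\chi(z)\bmod1$$
then defines a continuous map $O\cap T_j\to\mathbb R/\mathbb Z$. It extends by zero over the rest of $O$, and $\theta\gamma_j$ has degree one.

On the other hand, $\pr_i\gamma_j$ lies in $\{2e_1\}\times R_j$ for every $i$ up to the step at which $T_j$ is used. That step tends to infinity with $j$, so the diameter of $\gamma_j$ in $X_x$ tends to zero. A subsequence of these loops converges to a point, which projects to $w=2e_1$ and so lies in $O$. Thus $X_x$ is not locally contractible, and is not a manifold. This proves $\bP_4$-hardness in Theorem~\ref{main}(b).

\medskip

\textbf{Examples 2 and 3 revisited.}

Suppose that $M$ is triangulated. Choose successively finer subdivisions $K_i$, depending only on $g_0,\ldots,g_{i-1}$, such that
\begin{itemize}
\item $g_{i-1}$ takes each closed vertex star of $K_i$ into an open vertex star of $K_{i-1}$;
\item the stars of $K_i$, and their images at all earlier stages, have diameter less than $2^{-i}$.
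\end{itemize}
The sets $\pr_i^{-1}(st(v))$ give a record of $X_x$ that depends continuously on $x$. Since $\pr_i$ is onto, its $i$th nerve is exactly $K_i$. Its refinement maps are simplicial approximations to the $g_i$, and each $g_i$ is homotopic to the identity along straight lines in its box. This completes the proof of Theorem~\ref{main}.

Every Boolean relation among the sets of the first $i+1$ covers is also determined by $g_0,\ldots,g_{i-1}$. The lower bounds therefore survive if the observer is given Sorkin's $T_0$-spaces of these covers, and of their unions, as well.

\section{Conclusion}

The refinement maps do reveal whether a compact space is a manifold, and Theorem~\ref{criterion} says how. For closed manifolds, including those of dimension four, the evidence can be condensed into a sequence of numbers that tends to zero exactly when the hypothesis is true. This cannot be improved to a sequence of yes-or-no verdicts that eventually settles on the right one, since that would make the hypothesis $\bS_2$. Granted that the space is a closed connected manifold of known dimension, however, the observer can eventually settle on which one it is.

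A boundary changes the answer from dimension three onwards. For a 4-ball, or a slab $S^3\times[0,1]$, there is no convergent test at all, even if every nerve observed is a triangulation of that very manifold.

These results concern topology alone, and the tests are not claimed to be computable. Whether they can be made effective, and what happens for polyhedra other than manifolds, are not settled here.

\end{document}
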